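\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\RN}{\mathrm{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KB}{\mathrm{KB}}
\newcommand{\Avg}{\mathrm{Avg}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
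\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Low-lying zeros over imaginary quadratic fields, revisited]
{A simpler proof of the density theorems for Maass forms over imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorems of Liu and Qi on the $1$- and $2$-level densities of low-lying zeros for Hecke--Maass forms over an imaginary quadratic field. All the Bessel analysis is reduced to one integral formula and two short consequences of it. In the level aspect, the proof closes a gap in the original argument for composite square-free levels, and it enlarges the admissible support from $\left(-\frac32,\frac32\right)$ to $\left(-\frac{12}{7},\frac{12}{7}\right)$.
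\end{abstract}

\maketitle

\section{Introduction}

According to Katz and Sarnak \cite{KS}, the zeros close to $s=\frac12$ in a family of $L$-functions should be distributed like the eigenvalues close to $1$ in a large classical compact group. For restricted test functions, Iwaniec, Luo and Sarnak \cite{ILS} studied this for holomorphic cusp forms. Maass forms over $\BQ$ were treated in \cite{AAILMZ,AM}, and Maass forms over an imaginary quadratic field by Liu and Qi \cite{LQ}.

Our aim is to give a simpler proof of the three main results of Liu and Qi, namely Theorems 1.4, 1.6 and 1.7 in the arXiv version of \cite{LQ}, whose numbering we use. The first is obtained in a stronger form. No Riemann hypothesis is used, and neither is any result proved in \cite{LQ}. We do not discuss their appendix, which concerns $\BQ$.

\subsection{The Katz--Sarnak density conjecture}

A \emph{test function} is an even Schwartz function $\phi$ for which $\widehat\phi(y)=\int\phi(x)e(-xy)\,dx$ is compactly supported, where $e(x)=e^{2\pi ix}$. Such a function is entire.

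\begin{defn}
List the non-trivial zeros of $L(s,f)$, with multiplicity, as $\frac12+i\gamma_j$, where $\gamma_j\in\BC$ and $\gamma_{-j}=-\gamma_j$. For $R\geqslant 3$ put $x_j=\gamma_j\log R/2\pi$. The $1$- and $2$-level densities are
\[
D_1(f,\phi,R)=\sum_j\phi(x_j),\qquad
D_2(f,\phi_1,\phi_2,R)=\sum_{j\neq\pm k}\phi_1(x_j)\phi_2(x_k).
\]
\end{defn}

The conjecture says that the average of $D_n$ over a family tends to the integral against the $n$-level density $W_n(\mathrm G)$ of a symmetry group $\mathrm G$. We need the following values. First,
\[
\int\phi(x)W_1(\mathrm O)(x)\,dx=\CM(\phi):=\widehat\phi(0)+\tfrac12\phi(0),
\]
and $W_1(\mathrm{SO(even)})$ gives the same value if $\widehat\phi$ is supported in $(-1,1)$. Second, if $\widehat\phi_1$ and $\widehat\phi_2$ are supported in $\left(-\frac12,\frac12\right)$, then by \cite[Theorem 3.2]{Mil} the integral of $\phi_1(x_1)\phi_2(x_2)$ against $W_2(\mathrm{SO(even)})$ is
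\begin{equation}\label{eq:W2}
\CM(\phi_1)\CM(\phi_2)+2\int_{-\infty}^{\infty}|y|\widehat\phi_1(y)\widehat\phi_2(y)\,dy-2\CM(\phi_1\phi_2).
\end{equation}

\subsection*{Setup}

Fix an imaginary quadratic field $F$ of class number one, with ring of integers $\CO$. For a square-free ideal $\fq$, let $H^\star(\fq)$ be the set of primitive Hecke--Maass newforms for $\Gamma_0(\fq)\subset\mathrm{GL}_2(\CO)$. A form $f$ with Laplace eigenvalue $1+4t_f^2$ and norm $\|f\|$ in $L^2(\Gamma_0(\fq)\backslash\BH^3)$ has the spectral weight
\begin{equation}\label{eq:omega}
\omega_f=\frac{t_f}{\sinh(2\pi t_f)\|f\|^2}.
\end{equation}
We put
\[
\Avg_\fq(A;h)=\sum_{f\in H^\star(\fq)}\omega_fh(t_f)A(f)\Big/\sum_{f\in H^\star(\fq)}\omega_fh(t_f).
\]
The weights $\omega_f^\star$ of \cite{LQ} define the same average; see \S\ref{sec:forms}.

\subsection{Main results}

We work with the weight functions of \cite{LQ}.

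\begin{defn}
For $S>\frac32$ and $N>6$, let $\mathscr H^+(S,N)$ consist of the even holomorphic functions $h\not\equiv0$ on $|\Im t|\leqslant S$ that are non-negative on $\BR$ and satisfy $h(t)\ll e^{-\pi|t|}(1+|t|)^{-N}$. For $1<M<T$ put
\[
h_{T,M}(t)=h((t-T)/M)+h((t+T)/M).
\]
\end{defn}

\subsubsection{Low-lying zeros in the level aspect}

\begin{thm}\label{thm:level}
Fix $h\in\mathscr H^+(S,N)$ and a test function $\phi$ with $\widehat\phi$ supported in $\left(-\frac{12}7,\frac{12}7\right)$. As $\RN(\fq)\to\infty$ through square-free ideals,
\[
\Avg_\fq\big(D_1(f,\phi,\RN(\fq));h\big)
=\int\phi(x)W_1(\mathrm O)(x)\,dx+O\Big(\frac{\log\log\RN(\fq)}{\log\RN(\fq)}\Big).
\]
\end{thm}

This contains \cite[Theorem 1.4]{LQ}, where the support is $\left(-\frac32,\frac32\right)$.

\begin{rem}\label{rem:gap}
The proof in \cite{LQ} has a gap. Their Lemma 2.2 expresses a sum over newforms through the Kuznetsov formulae of all levels $\fv\mid\fq$, so the Kloosterman moduli are multiples of $\fv$. In their Corollary 2.4 and Lemma 3.8, however, the moduli are taken to be multiples of $\fq$. With $\fv$ restored, their estimates give
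\[
\Avg_\fq(\lambda_f(\fp);h)\ll\RN(\fp)^{1/4+\eps}\RN(\fq)^{-1+\eps},
\]
which yields the support $\left(-\frac43,\frac43\right)$. For prime $\fq$ only $\fv=(1)$ is affected, and the repair is easy. Suppose instead that $\RN(\fv)\asymp\RN(\fq)^{3/4}$ and $\RN(\fp)\asymp\RN(\fq)^{3/2}$. Then Weil's bound, applied term by term, gives only about $\RN(\fq)^{1/8}$ for the contribution of the smallest modulus, where $o(1)$ is needed. For this reason we use cancellation in the sum over $\fp$.
\end{rem}

Larger supports are known over $\BQ$ for \emph{prime} level. \v Cech, Devin, Fiorilli, Matom\"aki and S\"odergren \cite{CDFMS1} reach $\frac{15}8$, using Heath-Brown's identity, the large sieve and the fourth moment of Dirichlet $L$-functions. \v Cech, Devin, Fiorilli, Man and S\"odergren \cite{CDFMS2} reach $2$ with Weil's bound alone, for weights whose Bessel transform vanishes to high order at $0$. The weights in $\mathscr H^+(S,N)$ need not have this property, and it would not help with the small moduli of Remark \ref{rem:gap}.

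\subsubsection{Low-lying zeros in the $t_f$-aspect}

Here $\fq=(1)$. Fix $h\in\mathscr H^+(S,N)$ and $0<\mu<1$, and let $M=T^\mu$.

\begin{thm}\label{thm:t1}
For a test function $\phi$ with $\widehat\phi$ supported in $(-1,1)$,
\[
\lim_{T\to\infty}\Avg_{(1)}\big(D_1(f,\phi,T^4);h_{T,M}\big)=\int\phi(x)W_1(\mathrm{SO(even)})(x)\,dx.
\]
\end{thm}

\begin{thm}\label{thm:t2}
For test functions $\phi_1,\phi_2$ with $\widehat\phi_1,\widehat\phi_2$ supported in $\left(-\frac12,\frac12\right)$,
\begin{multline*}
\lim_{T\to\infty}\Avg_{(1)}\big(D_2(f,\phi_1,\phi_2,T^4);h_{T,M}\big)\\
=\iint\phi_1(x_1)\phi_2(x_2)W_2(\mathrm{SO(even)})(x_1,x_2)\,dx_1dx_2.
\end{multline*}
\end{thm}

\subsubsection{Comparison with earlier proofs}

Like \cite{LQ}, we start from the explicit formula and the Kuznetsov formula. We then write the Bessel integral $H(z)$ as an average of $\sin^2(2\pi\Re(zu+z/u))$ over $u\in\BC^\times$ (Lemma \ref{lem:H}). This one expression serves for all $z$ and in both aspects. It replaces the residue calculations and estimates for products of Bessel functions used for $|z|\leqslant1$, as well as the uniform Bessel bound and the stationary phase lemma used for $|z|>1$. Moreover, the Eisenstein series cancel exactly in the level aspect, squares of primes need no separate average, and Weil's bound is used only to make tails converge. One step has no counterpart in \cite{LQ}: the use of Vaughan's identity in \S\ref{sec:level}, which closes the gap described above.

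Several ingredients are borrowed. The integral for the Bessel kernel is due to Bruggeman and Motohashi \cite{BMo}. It was turned into a double integral for $H(z)$ in \cite[Lemma 3.4]{LQ} and in \cite{Qi}; the latter also extracts a factor $|z|^2$ for Gaussian weights, by partial integration. Exploiting the oscillation of the Fourier transform of $h_{T,M}$ follows \cite{Li,LQ}. Lemma \ref{lem:new} is a symmetric form of the newform sieve of \cite[\S2]{ILS}, with Eisenstein series treated as oldforms as in \cite{You}. Proposition \ref{prop:bilinear} is a simple large sieve inequality in the tradition of \cite{DI}. A combinatorial decomposition of the prime sum was used for low-lying zeros of Maass forms in \cite{CDFMS1}.

\subsection*{Notation}

Implied constants may depend on $F$, $h$, $\mu$, the test functions, $\eps$, $A$ and orders of derivatives. The small number $\eps>0$ may change from line to line. For a sequence $\alpha$, we write $\|\alpha\|$ for its $\ell^2$-norm.

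\section{Preliminaries}

Gothic letters denote nonzero integral ideals, $\fp$ is a prime, and $\fd$ is the different. The functions $\mu(\fn)$, $\varphi(\fn)$, $\tau(\fn)$, $\Lambda(\fn)$ are the M\"obius, Euler, divisor and von Mangoldt functions of $F$. For $m,n\in\CO$ and $0\neq c\in\fd$, the Kloosterman sum and Weil's bound for it are
\begin{equation}\label{eq:Weil}
S(m,n;c)=\sum_{a\in(\CO/c\fd^{-1})^\times}e\Big(\Tr\,\frac{ma+na^{-1}}{c}\Big)
\ll\RN((m,n,c))^{1/2}\RN(c)^{1/2+\eps}.
\end{equation}

\subsection{Automorphic forms on $\BH^3$}\label{sec:forms}

We recall some standard facts; see \cite{EGM,Cas}. A Maass cusp form has an expansion
\[
f(z,r)=\sum_{0\neq m\in\fd^{-1}}a_f(m\fd)\,rK_{2it_f}(4\pi|m|r)\,e(\Tr(mz)).
\]
For $f\in H^\star(\fq)$, the coefficient $a_f(\fn)$ is the Hecke eigenvalue $\lambda_f(\fn)$, which is real and multiplicative. We have
\begin{equation}\label{eq:Hecke}
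\lambda_f(\fm\fn)=\sum_{\fa\mid(\fm,\fn)}\mu(\fa)\lambda_f(\fm/\fa)\lambda_f(\fn/\fa),
\qquad(\fm\fn,\fq)=(1).
\end{equation}
If $\fp\mid\fq$, then $\lambda_f(\fp^k)=\lambda_f(\fp)^k$ and $\lambda_f(\fp)^2=1/\RN(\fp)$. By \cite{BB},
\begin{equation}\label{eq:BB}
|\lambda_f(\fn)|\leqslant\tau(\fn)\RN(\fn)^{7/64},\qquad
t_f\in\BR\cup i\big[-\tfrac7{64},\tfrac7{64}\big].
\end{equation}
In particular $\omega_f>0$. The function $L(s,f)=\sum\lambda_f(\fn)\RN(\fn)^{-s}$ is entire and of polynomial growth in vertical strips, and
\begin{equation}\label{eq:FE}
\RN(\fq)^{s/2}(\RN(\fd)/4\pi^2)^s\,\Gamma(s+it_f)\Gamma(s-it_f)L(s,f)
\end{equation}
is even or odd under $s\mapsto1-s$. It is even when $\fq=(1)$.

By Rankin--Selberg unfolding, $1/\omega_f$ is the residue of $\sum\lambda_f(\fn)^2\RN(\fn)^{-s}$ at $s=1$, times a constant depending only on $F$ and $\fq$ (cf.\ \cite[\S2]{ILS}). Up to Euler factors at $\fq$ that are independent of $f$, this series is $\zeta_F(s)Z^\fq(s,f)$, where $Z^\fq(s,f)=\sum_{(\fn,\fq)=(1)}\lambda_f(\fn^2)\RN(\fn)^{-s}$. The weight $\omega_f^\star$ of \cite{LQ} is by definition a constant multiple of $1/Z^\fq(1,f)$. Hence $\omega_f^\star/\omega_f$ is constant on $H^\star(\fq)$.

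\subsection{The spectral Kuznetsov trace formula}

Call $h$ \emph{admissible} if it is even, holomorphic near the strip $|\Im t|\leqslant1$, and $O((1+|t|)^{-8})$ in that strip. Examples are the functions $h$ and $h_{T,M}$ of the introduction, and
\[
h_0(t)=(t^2+4)^{-4},
\]
which is positive on the whole spectrum. Put
\[
I(h)=\int_{-\infty}^\infty h(t)t^2dt,\qquad
H(z)=\int_{-\infty}^\infty h(t)\boldsymbol J_{it}(z)t^2dt,
\]
where
\[
\boldsymbol J_{it}(z)=\frac{2\pi^2}{\sin(2\pi it)}
\big(J_{-2it}(4\pi z)J_{-2it}(4\pi\bar z)-J_{2it}(4\pi z)J_{2it}(4\pi\bar z)\big).
\]
The spectral side of the Kuznetsov formula is
\[
\Delta_\fq(\fm,\fn;h)=\sum_g\omega_gh(t_g)a_g(\fm)\overline{a_g(\fn)}+\Xi_\fq(\fm,\fn;h).
\]
Here $g$ runs over an orthogonal basis of Maass cusp forms for $\Gamma_0(\fq)$, and $\Xi_\fq$ is the corresponding integral over an orthogonal basis of Eisenstein series. The inner product of Eisenstein series is that of the induced representation, scaled by the index of $\Gamma_0(\fq)$ as the Petersson product is. At level $(1)$,
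\begin{equation}\label{eq:Xi}
\Xi_{(1)}(\fm,\fn;h)=c_0\int_{-\infty}^\infty\frac{h(t)\eta_t(\fm)\eta_t(\fn)}{|\zeta_F(1+2it)|^2}\,dt,
\qquad\eta_t(\fn)=\sum_{\fa\fb=\fn}\RN(\fa/\fb)^{it}.
\end{equation}
Here and below $c_0,c_1,c_2$ are positive constants depending only on $F$.

\begin{prop}[Kuznetsov trace formula]\label{prop:Kuz}
For admissible $h$, $\fm=(m)$ and $\fn=(n)$, we have
\[
\Delta_\fq(\fm,\fn;h)=c_1I(h)\delta_{\fm,\fn}+\KB_\fq(\fm,\fn;h),
\]
with absolute convergence on both sides, where
\[
\KB_\fq(\fm,\fn;h)=c_2\sum_{\epsilon\in\CO^\times/\CO^{\times2}}\ \sum_{0\neq c\in\fq\fd}
\frac{S(\epsilon m,n;c)}{\RN(c)}H\Big(\frac{\sqrt{\epsilon mn}}{c}\Big).
\]
\end{prop}

This is the spherical case of \cite[Theorem 11.3.3]{LG}, written for $\mathrm{GL}_2$ as in \cite[Proposition 1]{Ven}; see also \cite{BMi}. We now isolate the newforms. Put
\[
\Delta^\star_\fq(\fm,\fn;h)=\sum_{f\in H^\star(\fq)}\omega_fh(t_f)\lambda_f(\fm)\lambda_f(\fn).
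\]

\begin{lem}\label{lem:new}
Let $h$ be admissible, $\fq\neq(1)$ and $(\fm\fn,\fq)=(1)$. Then
\[
\Delta^\star_\fq(\fm,\fn;h)=c_1I(h)\frac{\varphi(\fq)}{\RN(\fq)}\delta_{\fm,\fn}+\widetilde\KB_\fq(\fm,\fn;h),
\]
where
\[
\widetilde\KB_\fq(\fm,\fn;h)=\sum_{\fv\fw=\fq}\frac{\mu(\fw)\varphi(\fw)}{\RN(\fw)^2}
\sum_{\frl\mid\fw^\infty}\frac{\KB_\fv(\frl\fm,\frl\fn;h)}{\RN(\frl)}.
\]
\end{lem}

\begin{proof}
An Eisenstein series induced from $(\chi,\chi^{-1})$ has conductor $\mathrm{cond}(\chi)^2$. As $\fq$ is square-free, all those that occur come from level $(1)$. Write $\int_{\fu}\cdots d\omega(f)$ for the sum over $H^\star(\fu)$ with weights $\omega_f$. When $\fu=(1)$, include the Eisenstein series, with $\lambda_f=\eta_t$ and the measure in \eqref{eq:Xi}.

By newform theory \cite{Cas}, a form $f$ of conductor $\fu$ contributes to level $\fu\fw$ the span of the forms $f(dz,|d|r)$, $(d)\mid\fw$. Different $f$ give orthogonal spans, and these exhaust the spectral side. The Hecke operator at $\fp\mid\fw$ is $\RN(\fp)^{-1/2}$ times a sum of $\RN(\fp)+1$ translates, all having the same inner product with $f$. Since the inner product factors over the places, the Gram matrix of the forms $f(dz,|d|r)$ at level $\fu\fw$ is
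\[
\|f\|^2\bigotimes_{\fp\mid\fw}(\RN(\fp)+1)\begin{pmatrix}1&x_\fp\\x_\fp&1\end{pmatrix},
\qquad x_\fp=\frac{\lambda_f(\fp)\sqrt{\RN(\fp)}}{\RN(\fp)+1}.
\]
Here $\|f\|$ is taken at level $\fu$, and the factors $\RN(\fp)+1$ make up the index of $\Gamma_0(\fu\fw)$ in $\Gamma_0(\fu)$. Only the form with $(d)=(1)$ has nonzero coefficients at ideals prime to $\fw$. The sum over an orthonormal basis therefore picks out the first diagonal entry of the inverse matrix, which is $\rho_f(\fw)/\|f\|^2$ with
\[
\rho_f(\fw)=\prod_{\fp\mid\fw}\frac1{(\RN(\fp)+1)(1-x_\fp^2)}
=\frac{\varphi(\fw)}{\RN(\fw)^2}\sum_{\frl\mid\fw^\infty}\frac{\lambda_f(\frl)^2}{\RN(\frl)}.
\]
The last equality is the case $y=1/\RN(\fp)$, permitted by \eqref{eq:BB}, of the familiar identity
\[
\sum_{k\geqslant0}\lambda_f(\fp^k)^2y^k=\frac{1+y}{(1-y)\big((1+y)^2-\lambda_f(\fp)^2y\big)}.
\]
Thus, whenever $(\fm\fn,\fv)=(1)$,
\[
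\Delta_\fv(\fm,\fn;h)=\sum_{\fu\mid\fv}\int_\fu\rho_f(\fv/\fu)h(t_f)\lambda_f(\fm)\lambda_f(\fn)\,d\omega(f).
\]
Since $\lambda_f$ and $\rho_f$ are multiplicative, it follows that
\begin{multline*}
\sum_{\fv\fw=\fq}\frac{\mu(\fw)\varphi(\fw)}{\RN(\fw)^2}\sum_{\frl\mid\fw^\infty}
\frac{\Delta_\fv(\frl\fm,\frl\fn;h)}{\RN(\frl)}\\
=\sum_{\fu\mid\fq}\Big(\sum_{\fw\mid\fq/\fu}\mu(\fw)\Big)
\int_\fu\rho_f(\fq/\fu)h(t_f)\lambda_f(\fm)\lambda_f(\fn)\,d\omega(f)
=\Delta_\fq^\star(\fm,\fn;h).
\end{multline*}
Now insert Proposition \ref{prop:Kuz} on the left. As $\sum_{\frl\mid\fw^\infty}1/\RN(\frl)=\RN(\fw)/\varphi(\fw)$, the diagonal term acquires the factor $\sum_{\fw\mid\fq}\mu(\fw)/\RN(\fw)=\varphi(\fq)/\RN(\fq)$.
\end{proof}

\section{Analysis of Bessel integrals}

\subsection{A formula valid for all $z$}

Write $u=e^{r+i\theta}$, and for admissible $h$ put
\[
G(r)=\int_{-\infty}^\infty h(t)t^2e^{4itr}dt.
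\]
Moving the contour to $\Im t=\sgn r$ shows that $G(r)\ll e^{-4|r|}$.

\begin{lem}\label{lem:H}
For all $z\neq0$,
\begin{equation}\label{eq:H}
H(z)=-4\int_{-\infty}^\infty\int_0^{2\pi}G(r)\sin^2\big(2\pi\Re(zu+z/u)\big)\,d\theta\,dr.
\end{equation}
In particular $H(z)\ll\min(1,|z|^2)$.
\end{lem}

\begin{proof}
For real $t$, \cite[Theorem 12.1]{BMo} states that
\[
\boldsymbol J_{it}(z)=4\pi\int_{-\infty}^\infty J_0\big(4\pi|e^rz+e^{-r}\bar z|\big)e^{4itr}dr,
\]
an absolutely convergent integral. Integrate this against $h(t)t^2dt$ and use Bessel's formula $2\pi J_0(|w|)=\int_0^{2\pi}\cos(\Re(we^{i\theta}))\,d\theta$. The result is
\[
H(z)=2\int_{-\infty}^\infty\int_0^{2\pi}G(r)\cos\big(4\pi\Re(zu+z/u)\big)\,d\theta\,dr.
\]
Since $h(t)t^2$ vanishes at $t=0$, Fourier inversion gives $\int G(r)\,dr=0$. We may therefore subtract $1$ from the cosine, which gives \eqref{eq:H}. The bound follows because the sine is $O(\min(1,|z|e^{|r|}))$.
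\end{proof}

\begin{lem}\label{lem:HTM}
Let $H_{T,M}$ be the Bessel integral of $h_{T,M}$, and let $A\geqslant0$ be an integer. For $A+2\leqslant M<T$ and all $z\neq0$,
\[
H_{T,M}(z)\ll T^2|z|^2\Big(\frac{M+|z|}{T}\Big)^A.
\]
\end{lem}

\begin{proof}
In this case $G(r)=e^{4iTr}k(r)+e^{-4iTr}k(-r)$, where
\[
k(r)=\int_{-\infty}^\infty(T+t)^2h(t/M)e^{4itr}dt.
\]
Moving the contour to $\Im t=M\sgn r$ gives $k^{(j)}(r)\ll T^2M^{j+1}e^{-4M|r|}$. The argument of the sine in \eqref{eq:H} and all its $r$-derivatives are $O(|z|e^{|r|})$, so the $j$-th $r$-derivative of the squared sine is $O(|z|^2(1+|z|)^je^{(j+2)|r|})$. Integrating by parts $A$ times against $e^{\pm4iTr}$, we find
\[
H_{T,M}(z)\ll T^{2-A}|z|^2(M+|z|)^A\cdot M\int_{-\infty}^\infty e^{(A+2-4M)|r|}dr.
\]
The last integral is at most $1/M$.
\end{proof}

\subsection{Estimates for the Kloosterman--Bessel terms}

A sequence, indexed by elements or by ideals of $\CO$, has \emph{length} $X\geqslant1$ if it is supported on norms in $[X/2,2X]$. For $\alpha,\beta$ of lengths $X,Y$, put
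\[
\mathcal B=(XY)^{1/4}\big(\sqrt X+\sqrt Y\big)\|\alpha\|\|\beta\|.
\]

\begin{lem}\label{lem:onec}
Fix an admissible $h$. Uniformly in $0\neq c\in\fd$,
\[
\sum_{m,n\in\CO}\alpha_m\beta_nS(m,n;c)H\big(\sqrt{mn}/c\big)\ll\mathcal B.
\]
\end{lem}

\begin{proof}
Let $C=\RN(c)$. A residue class modulo $c\fd^{-1}$ contains $O(1+X/C)$ elements of norm at most $2X$. Opening the Kloosterman sum and using Cauchy--Schwarz and Parseval in the variable $a$, we get the classical bound
\begin{equation}\label{eq:Parseval}
\sum_{m,n}\alpha_m\beta_nS(m,n;c)\ll\sqrt{(X+C)(Y+C)}\,\|\alpha\|\|\beta\|.
\end{equation}

To separate $m$ and $n$ in $H$, put $b=(Y/X)^{1/4}$ and replace $u$ by $ubm/\sqrt{mn}$ in \eqref{eq:H}. Writing $G$ as an integral over $\Im t=\sgn r$, we obtain
\[
H\Big(\frac{\sqrt{mn}}c\Big)=-4\iint\!\!\int_{\Im t=\sgn r}h(t)t^2e^{4itr}
\Big(\frac{\RN(m)/X}{\RN(n)/Y}\Big)^{it}\sin^2(x_m+y_n)\,dt\,d\theta\,dr,
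\]
where $x_m=2\pi\Re(bum/c)$ and $y_n=2\pi\Re(n/(buc))$. Both are $O\big(e^{|r|}(XY)^{1/4}/\sqrt C\big)$. By the addition formula for the sine, $\sin^2(x_m+y_n)$ is a sum of four products $\xi(m)\xi'(n)$ with
\[
\sup|\xi|\cdot\sup|\xi'|\ll e^{2|r|}\min\big(1,\sqrt{XY}/C\big).
\]
We absorb $\xi$, $\xi'$ and the bounded factors $(\RN(m)/X)^{it}$, $(\RN(n)/Y)^{-it}$ into $\alpha$ and $\beta$, and apply \eqref{eq:Parseval}. The integrals converge because $|e^{4itr}|=e^{-4|r|}$. Hence the sum in the lemma is
\[
\ll\min\big(1,\sqrt{XY}/C\big)\sqrt{(X+C)(Y+C)}\,\|\alpha\|\|\beta\|.
\]
As a function of $C$, this increases up to $C=\sqrt{XY}$ and decreases afterwards. Its value at that point is $\mathcal B$.
\end{proof}

\begin{prop}\label{prop:bilinear}
Fix an admissible $h$, and let $Q=\RN(\fq)>1$. If $\alpha,\beta$ have lengths $X,Y\leqslant Q^2$ and are supported on ideals prime to $\fq$, then
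\[
\sum_{\fm,\fn}\alpha_\fm\beta_\fn\widetilde\KB_\fq(\fm,\fn;h)\ll Q^{-1+\eps}\mathcal B.
\]
\end{prop}

\begin{proof}
Fix a factorization $\fq=\fv\fw$, a unit $\epsilon$, and generators $l,m,n$ of the ideals $\frl,\fm,\fn$. Put
\[
B(l,c)=\frac1{\RN(lc)}\sum_{\fm,\fn}\alpha_\fm\beta_\fn S(\epsilon lm,ln;c)H\big(l\sqrt{\epsilon mn}/c\big).
\]
Since $\varphi(\fw)/\RN(\fw)^2\leqslant1/\RN(\fw)$ and $\tau(\fq)\ll Q^\eps$, it suffices to show that the sum of $|B(l,c)|$ over $\frl\mid\fw^\infty$ and $0\neq c\in\fv\fd$ is $O(Q^\eps\mathcal B/\RN(\fv))$.

Lemma \ref{lem:onec}, with the lengths $X\RN(l)$ and $Y\RN(l)$, gives $B(l,c)\ll\mathcal B/\RN(c)$. In the range $\RN(lc)\leqslant Q^{60}$ there are $O(Q^\eps)$ ideals $\frl\mid\fw^\infty$, and the sum of $1/\RN(c)$ is $O(\log Q/\RN(\fv))$. So this range is acceptable.

For $\RN(lc)>Q^{60}$ we estimate term by term, using \eqref{eq:Weil} and $H(z)\ll|z|^{3/2}$:
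\[
B(l,c)\ll\frac{Q^5\RN((l,c))^{1/2}}{\RN(l)^{1/4}\RN(c)^{6/5}}\|\alpha\|\|\beta\|
\leqslant\frac{\mathcal B}{Q}\cdot\frac{\RN((l,c))^{1/2}}{\RN(l)^{3/20}\RN(c)^{11/10}}.
\]
The sum of the last fraction is $\ll\sum_{\frl\mid\fw^\infty}\tau(\frl)\RN(\frl)^{-3/20}\ll Q^\eps$.
\end{proof}

\section{The explicit formula}

We keep all prime powers in a single sum, as in \cite[Lemma 2.1]{CDFMS1}. Put
\[
P(f,\phi,R)=\frac1{\log R}\sum_{(\fn,\fq)=(1)}\frac{\Lambda(\fn)\lambda_f(\fn)}{\sqrt{\RN(\fn)}}\,
\widehat\phi\Big(\frac{\log\RN(\fn)}{\log R}\Big).
\]

\begin{lem}\label{lem:explicit}
Uniformly for $f\in H^\star(\fq)$,
\begin{multline*}
D_1(f,\phi,R)=\widehat\phi(0)\frac{\log\big(\RN(\fq)(1+|t_f|)^4\big)}{\log R}+\frac{\phi(0)}2\\
-2P(f,\phi,R)+O\Big(\frac{\log\log3\RN(\fq)}{\log R}\Big).
\end{multline*}
\end{lem}

\begin{proof}
Write $-L'/L(s,f)=\sum\Lambda(\fn)b_f(\fn)\RN(\fn)^{-s}$. The explicit formula attached to \eqref{eq:FE} (see \cite[\S4]{ILS}) reads
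\begin{multline*}
D_1(f,\phi,R)\log R=\widehat\phi(0)\log\RN(\fq)
+2\sum_\pm\int\frac{\Gamma'}\Gamma\Big(\frac12\pm it_f+\frac{2\pi ix}{\log R}\Big)\phi(x)\,dx\\
-2\sum_\fn\frac{\Lambda(\fn)b_f(\fn)}{\sqrt{\RN(\fn)}}\,\widehat\phi\Big(\frac{\log\RN(\fn)}{\log R}\Big)+O(1).
\end{multline*}
Each $\Gamma'/\Gamma$ equals $\log(1+|t_f|)+O(\log(2+|x|))$. The powers of the primes dividing $\fq$ contribute $\ll\sum_{\fp\mid\fq}\log\RN(\fp)/\RN(\fp)\ll\log\log3\RN(\fq)$.

For $\fp\nmid\fq$ we have $b_f(\fp)=\lambda_f(\fp)$, and $b_f(\fp^k)=\lambda_f(\fp^k)-\lambda_f(\fp^{k-2})$ if $k\geqslant2$. The terms $\lambda_f(\fp^k)$ give $-2P(f,\phi,R)\log R$. The terms $\lambda_f(\fp^{k-2})$ with $k\geqslant3$ give $O(1)$, by \eqref{eq:BB}. Those with $k=2$ give
\[
2\sum_{\fp\nmid\fq}\frac{\log\RN(\fp)}{\RN(\fp)}\,\widehat\phi\Big(\frac{2\log\RN(\fp)}{\log R}\Big)
=\frac{\phi(0)}2\log R+O(\log\log3\RN(\fq)),
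\]
by Mertens' estimate $\sum_{\RN(\fp)\leqslant x}\log\RN(\fp)/\RN(\fp)=\log x+O(1)$.
\end{proof}

\section{Proof of the theorems}

\subsection{Proof of Theorem \ref{thm:level}}\label{sec:level}

Let $Q=\RN(\fq)$ be large. In this subsection all ideals summed over are prime to $\fq$. Write
\[
E(\fm,\fn)=\widetilde\KB_\fq(\fm,\fn;h),\qquad W(x)=\widehat\phi(\log x/\log Q).
\]
Lemma \ref{lem:new} and Proposition \ref{prop:bilinear} with $X=Y=1$ give
\begin{equation}\label{eq:mass}
\Delta_\fq^\star(1,1;h)\asymp\Delta_\fq^\star(1,1;h_0)\asymp\varphi(\fq)/Q\gg Q^{-\eps}.
\end{equation}
Also $(1+|t_f|)^4|h(t_f)|\ll h_0(t_f)$. Averaging Lemma \ref{lem:explicit} therefore yields
\[
\Avg_\fq\big(D_1(f,\phi,Q);h\big)=\CM(\phi)+O\Big(\frac{\log\log Q}{\log Q}+Q^\eps|\Sigma|\Big),
\]
where
\[
\Sigma=\sum_\fn\frac{\Lambda(\fn)E(\fn,1)}{\sqrt{\RN(\fn)}}W(\RN(\fn)).
\]
Choose $\frac32<\sigma<\frac{12}7$ so that $\widehat\phi$ is supported in $[-\sigma,\sigma]$, and put $U=Q^{\sigma/3}$. Then $W(x)=0$ for $x>U^3$. The theorem will follow from the bound
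\begin{equation}\label{eq:goal}
\Sigma\ll Q^\eps\big(U^{7/4}/Q+Q/U^2\big),
\end{equation}
since both terms in the bracket are negative powers of $Q$.

\subsubsection*{Reduction to bilinear forms}

Let the subscripts $\leqslant$ and $>$ denote restriction to norms $\leqslant U$ and $>U$. Vaughan's identity \cite{Vau},
\[
\Lambda=\Lambda_\leqslant+\mu_\leqslant*\log\RN-(\mu_\leqslant*\Lambda_\leqslant)*1+\mu_>*(\Lambda_>*1),
\]
follows on expanding $(\mu-\mu_\leqslant)*(\Lambda-\Lambda_\leqslant)*1$. Each of its four terms is a convolution $a*b$ with $a(\fn),b(\fn)\ll\log2\RN(\fn)$; in the first, $b$ is the indicator function of $(1)$. By inspection, if $a(\fm)b(\fn)\neq0$ and $\RN(\fm\fn)\leqslant U^3$, then $\RN(\fm)\leqslant U^2$, and also $\RN(\fn)\leqslant U^2$ unless $b$ is $1$ or $\log\RN$.

We have $\delta_{\fm\fn,(1)}=\sum_{\fa\mid(\fm,\fn)}\mu(\fa)\delta_{\fm/\fa,\fn/\fa}$. Together with \eqref{eq:Hecke} and Lemma \ref{lem:new}, this gives $E(\fm\fn,1)=\sum_{\fa\mid(\fm,\fn)}\mu(\fa)E(\fm/\fa,\fn/\fa)$. So the contribution of $a*b$ to $\Sigma$ is
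\[
\sum_{\RN(\fa)\leqslant U^{3/2}}\frac{\mu(\fa)}{\RN(\fa)}\sum_{\fm,\fn}
\frac{a(\fa\fm)b(\fa\fn)}{\sqrt{\RN(\fm\fn)}}E(\fm,\fn)W\big(\RN(\fa^2\fm\fn)\big).
\]
Insert a smooth dyadic partition of unity $V(\RN(\fm)/X)V(\RN(\fn)/Y)$, with $V$ supported in $\left[\frac12,2\right]$ and $X,Y\in\{1,2,4,\dots\}$. Only $O(\log^2Q)$ pairs $X,Y$ contribute, and they satisfy
\[
XY\leqslant4U^3,\qquad X\leqslant2U^2,\qquad Y\leqslant2U^2\ \text{ unless $b$ is $1$ or $\log\RN$}.
\]
For these pairs, separate the variables by $W(x)=\int\phi(y)x^{-i\nu}dy$, where $\nu=2\pi y/\log Q$. We are left with the forms $B=\sum\alpha_\fm\beta_\fn E(\fm,\fn)$, where
\[
\alpha_\fm=\frac{a(\fa\fm)V(\RN(\fm)/X)}{\RN(\fm)^{1/2+i\nu}},\qquad
\beta_\fn=\frac{b(\fa\fn)V(\RN(\fn)/Y)}{\RN(\fn)^{1/2+i\nu}}.
\]
Note that $\|\alpha\|,\|\beta\|\ll\log Q$. As $\phi$ decays rapidly, it suffices to bound $B$ by $(1+|\nu|)^4$ times the right side of \eqref{eq:goal}.

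\subsubsection*{The case $Y\leqslant2U^2$}

Proposition \ref{prop:bilinear} gives $B\ll Q^{-1+\eps}U^{3/4}\cdot U$, as required.

\subsubsection*{The case $Y>2U^2$}

Now $X<2U$, so $\alpha$ and $\beta$ have disjoint supports. By Lemma \ref{lem:new},
\[
B=\sum_{f\in H^\star(\fq)}\omega_fh(t_f)A_fB_f,\qquad
A_f=\sum_\fm\alpha_\fm\lambda_f(\fm),\quad B_f=\sum_\fn\beta_\fn\lambda_f(\fn).
\]
Since $b$ is $1$ or $\log\RN$, we have $b(\fa\fn)V(\RN(\fn)/Y)=V_1(\RN(\fn)/Y)$, where $V_1$ is supported in $\left[\frac12,2\right]$ and $V_1^{(j)}\ll\log Q$. Let $\widetilde V_1$ be its Mellin transform, and let
\[
L^\fq(s,f)=L(s,f)\prod_{\fp\mid\fq}\big(1-\lambda_f(\fp)\RN(\fp)^{-s}\big).
\]
Both are entire, so Mellin inversion and a contour shift give
\[
B_f=\frac1{2\pi i}\int_{\Re w=-1}\widetilde V_1(w)Y^wL^\fq\big(\tfrac12+i\nu+w,f\big)\,dw.
\]
On the line $\Re s=-\frac12$, each factor in the product over $\fp\mid\fq$ has modulus at most $2$, and $L(1-s,f)\ll1$ by \eqref{eq:BB}. Since $1-\bar s=s+2$ there, the quotient of gamma factors in the functional equation has modulus $\prod_\pm|(s\pm it_f)(s+1\pm it_f)|$. Hence $L^\fq(s,f)\ll Q^{1+\eps}(|s|+|t_f|)^4$ on this line, and
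\[
B_f\ll Q^{1+\eps}Y^{-1}(1+|\nu|)^4(1+|t_f|)^4.
\]
On the other hand, Cauchy--Schwarz, \eqref{eq:mass}, Lemma \ref{lem:new} and Proposition \ref{prop:bilinear} give
\[
\Big(\sum_f\omega_fh_0(t_f)|A_f|\Big)^2\ll\sum_f\omega_fh_0(t_f)|A_f|^2
\ll\big(1+Q^{-1+\eps}X\big)\|\alpha\|^2\ll Q^\eps.
\]
Therefore $B\ll(1+|\nu|)^4Q^{1+\eps}/U^2$. This proves \eqref{eq:goal} and the theorem. \qed

\begin{rem}
For the support $\left(-\frac43,\frac43\right)$ of Remark \ref{rem:gap}, Vaughan's identity is not needed. If $\widehat\phi$ is supported in $[-\sigma,\sigma]$ with $\sigma<\frac43$, then Proposition \ref{prop:bilinear} with $Y=1$ gives $\Sigma\ll Q^{3\sigma/4-1+\eps}$ directly.
\end{rem}

\subsection{Proof of Theorem \ref{thm:t1}}

Fix $\sigma<1$ and suppose that $\RN(\fm\fn)\leqslant T^{4\sigma}$. Every argument $z$ of the Bessel integral in $\KB_{(1)}(\fm,\fn;h_{T,M})$ satisfies $|z|\leqslant T^\sigma$. By Lemma \ref{lem:HTM}, we then have $H_{T,M}(z)\ll|z|^2T^{-A}$ for every $A$. By \eqref{eq:Weil}, the whole Kloosterman term is therefore $O(T^{-A})$ for every $A$. The classical bound $1/\zeta_F(1+it)\ll(1+|t|)^\eps$ shows that the Eisenstein term \eqref{eq:Xi} is $O(MT^\eps)$. Thus Proposition \ref{prop:Kuz} gives
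\begin{equation}\label{eq:orth0}
\Delta^\star_{(1)}(\fm,\fn;h_{T,M})=c_1I(h_{T,M})\delta_{\fm,\fn}+O(MT^\eps),
\qquad I(h_{T,M})\asymp MT^2.
\end{equation}

If $|t_f|\notin[T/2,2T]$, then $h_{T,M}(t_f)\ll(T+|t_f|)^{-A}$ for every $A$, because $\mu<1$. The sum $\sum_f\omega_fh_0(t_f)$ converges, and all the quantities that we average are bounded by a fixed power of $T+|t_f|$. We may therefore discard these forms, among them any with exceptional eigenvalue. The weights of the remaining forms are non-negative. Writing $\langle\,\cdot\,\rangle$ for the weighted mean over them, we get from \eqref{eq:orth0}
\begin{equation}\label{eq:orth}
\langle\lambda_f(\fm)\lambda_f(\fn)\rangle=\delta_{\fm,\fn}+O(T^{-2+\eps}),
\qquad\RN(\fm\fn)\leqslant T^{4\sigma}.
\end{equation}
For the remaining forms, Lemma \ref{lem:explicit} reads
\begin{equation}\label{eq:D1}
D_1(f,\phi,T^4)=\CM(\phi)-2P(f,\phi,T^4)+O(1/\log T).
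\end{equation}
If $\widehat\phi$ is supported in $[-\sigma,\sigma]$, then \eqref{eq:orth} gives
\begin{equation}\label{eq:P}
\langle P(f,\phi,T^4)\rangle\ll T^{-2+\eps}\sum_{\RN(\fn)\leqslant T^{4\sigma}}\RN(\fn)^{-1/2}
\ll T^{2\sigma-2+\eps}.
\end{equation}
Hence $\langle D_1(f,\phi,T^4)\rangle\to\CM(\phi)$. \qed

\subsection{Proof of Theorem \ref{thm:t2}}

At level $(1)$ the functional equation is even, so the zeros are indexed by $j=\pm1,\pm2,\dots$. Removing the terms $j=\pm k$ from the full double sum gives
\begin{equation}\label{eq:D2}
D_2(f,\phi_1,\phi_2,T^4)=D_1(f,\phi_1,T^4)D_1(f,\phi_2,T^4)-2D_1(f,\phi_1\phi_2,T^4).
\end{equation}
Choose $\sigma<1$ so that $\widehat\phi_1,\widehat\phi_2$ are supported in $[-\sigma/2,\sigma/2]$, and write $P_j=P(f,\phi_j,T^4)$. By \eqref{eq:orth},
\[
\langle P_1P_2\rangle=\sum_\fn\frac{\Lambda(\fn)^2}{\RN(\fn)(4\log T)^2}\,
\big(\widehat\phi_1\widehat\phi_2\big)\Big(\frac{\log\RN(\fn)}{4\log T}\Big)+O(T^{2\sigma-2+\eps}).
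\]
By Mertens' estimate, this tends to $\int_0^\infty y\widehat\phi_1(y)\widehat\phi_2(y)\,dy$. The same computation for the pair $\phi_j,\overline{\phi_j}$ gives $\langle|P_j|^2\rangle\ll1$. So the error term in \eqref{eq:D1} remains negligible on average after multiplication by $P_j$. Together with \eqref{eq:P}, this shows that
\[
\langle D_1(f,\phi_1,T^4)D_1(f,\phi_2,T^4)\rangle\to
\CM(\phi_1)\CM(\phi_2)+2\int_{-\infty}^\infty|y|\widehat\phi_1(y)\widehat\phi_2(y)\,dy.
\]
Finally, Theorem \ref{thm:t1} applies to $\phi_1\phi_2$, so the mean of the last term in \eqref{eq:D2} tends to $-2\CM(\phi_1\phi_2)$. The total is \eqref{eq:W2}. \qed

\end{document}
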